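\documentclass[pra,notitlepage,amssymb,amsmath,aps]{revtex4-1}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\HS}{\mathrm{HS}}
\newcommand{\trn}{\mathrm{tr}}

\begin{document}

\title{Long-time classical dynamics of decohering interacting bosonic fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that random local phase-space kicks, occurring at any positive rate, keep a self-interacting bosonic field classical far beyond the Ehrenfest time. For every stable polynomial interaction on a ring, an initially coherent state stays close in trace norm to a mixture of Gaussian states whose Wigner functional follows the classical linear Boltzmann equation. For kick profiles with a power-law spectrum the error is at most $C(1+t)\hbar^a$, with $a>0$, uniformly in the ultraviolet cutoff. We also show that superpositions of distinct field configurations decay into such mixtures.
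\end{abstract}

\maketitle

\section{Introduction}

Ion chains, coupled one-dimensional condensates, and arrays of Josephson junctions are described at long wavelengths by a scalar quantum field with a local self-interaction. At large occupation numbers it is customary to replace this field by a classical random one \cite{Polkovnikov}. For isolated fields the classical limit goes back to Hepp \cite{Hepp}, and it has recently been carried to all orders for polynomial interactions \cite{AMZ}. These estimates stop at the Ehrenfest time, of order $\log(1/\hbar)$, at which an instability can have amplified vacuum fluctuations to macroscopic size. Longer times have been reached when dispersion prevents such growth \cite{NRS}.

Decoherence is expected to remove this limitation \cite{ZP,BHJ}. For $d$ degrees of freedom subject to diffusive noise, Hern\'andez, Ranard, and Riedel proved that it does, up to times that are a power of $1/\hbar$ \cite{HRR}. Related bounds, including ones for diffusion in the momenta only, were obtained in Refs.~\cite{GZ,Li,Smith}. All of them concern finite $d$. The explicit error rate of Ref.~\cite{HRR} is proportional to $d^{3/2}\hbar^{1/2}\max(1,\hbar/D)^{3/2}$, where $D$ is the smallest diffusion constant. For a field $d$ is infinite, and a finite heating rate forces $D=0$. A long-time Gaussian description of Bose gases has been proposed on heuristic grounds \cite{Wouters}.

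A decoherence model for fields that does have a finite heating rate was introduced by Bola\~nos, Stickler, and Hornberger \cite{BSH}. It applies smeared phase-space kicks at random times and places. They showed that the Wigner functional of a free field then obeys a linear Boltzmann equation. Their derivation needs a quadratic Hamiltonian, for which the unitary evolution of the Wigner functional is classical from the outset.

In this article we establish the Boltzmann description for interacting fields. All parameters of the noise are held fixed, the classical motion may be unstable or chaotic, and the bounds do not depend on the ultraviolet cutoff. For spread functions with a power-law spectrum the description lasts for a power of $1/\hbar$. For any spread function of finite energy that reaches all modes, it lasts beyond every multiple of the Ehrenfest time. To our knowledge this is the first proof that decoherence extends the classical limit of an interacting continuum field past that time.

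\section{Master equation for an interacting field}

We consider a real scalar field on a ring of length $L$. The mass density, frequency, and speed of Ref.~\cite{BSH} are set to one, and $\hbar\in(0,1]$ is dimensionless. Let $\Omega=(1-\partial_x^2)^{1/2}$, with eigenvalues $\omega_k=(1+k^2)^{1/2}$ for $k\in2\pi\mathbb Z/L$. Let $P$ project onto the modes $|k|\le\Lambda$. The fields $\Phi$ and $\Pi$ contain only these modes until the cutoff is removed in Sec.~\ref{sec:energy}. The Hamiltonian is
\begin{equation}\label{eq:H}
\mathrm H=\int_0^L\dd x\,:\!\tfrac12\Pi^2+\tfrac12(\Omega\Phi)^2+V(\Phi)\!:\,,
\end{equation}
where the colons denote normal ordering and $V$ is any real polynomial that is bounded below. Double wells are included. Adding a constant, we take $V\ge0$.

The state evolves under the master equation of Ref.~\cite{BSH},
\begin{equation}\label{eq:ME}
\dot\rho_t=-\frac{\ii}{\hbar}[\mathrm H,\rho_t]+\gamma\int_0^L\frac{\dd x}{L}\int\dd^2\xi\,g(\xi)\left[\mathrm U_x(\xi)\rho_t\mathrm U_x^\dagger(\xi)-\rho_t\right],
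\end{equation}
with $g(\xi)=e^{-|\xi|^2/2\sigma_g^2}/2\pi\sigma_g^2$ and arbitrary $\gamma,\sigma_g>0$. The Weyl operator $\mathrm U_x(\xi)$ shifts the complex field $(\Phi+\ii\Pi)/\sqrt{2\hbar}$ by $\xi Pf_x$, where $f_x(y)=f(y-x)$. We write $\rho_t=\cT_t\rho_0$. Being an average of unitary conjugations, $\cT_t$ contracts the trace norm.

The spread function $f$ is real and periodic. We assume throughout that it lies in the Sobolev space $H^1$ and that none of its Fourier coefficients $\hat f_k$ vanishes. This covers the periodic Gaussian used in Ref.~\cite{BSH}. Our strongest bound applies if, in addition,
\begin{equation}\label{eq:power}
c\,\omega_k^{-r}\le|\hat f_k|\le C\omega_k^{-r}\qquad\text{for some }r>3/2 .
\end{equation}
An example with $r=2$ is the exponential profile $f(x)=\cosh[(x-L/2)/\sigma_x]/\cosh(L/2\sigma_x)$, $0\le x\le L$, of any width $\sigma_x$.

Since $g$ is even, the noise does not enter the Ehrenfest equations. It feeds the quadratic part of Eq.~\eqref{eq:H} at a rate of at most $\gamma\hbar\sigma_g^2\int\dd x\,(2f^2+f'^2)$. Thus a kick adds a number of quanta of order one to a field that holds of order $1/\hbar$, and the heating vanishes as $\hbar\to0$.

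We label classical configurations by $z=(\Omega^{1/2}\phi,\Omega^{-1/2}\pi)$, with $L^2$ product $z\cdot z'$, norm $|z|$, and symplectic matrix $J=\left(\begin{smallmatrix}0&1\\-1&0\end{smallmatrix}\right)$. The classical energy is
\begin{equation}
E(z)=\tfrac12|z|_E^2+\int\dd x\,V(\phi),\qquad |z|_E^2=z\cdot\Omega z=\|\phi\|_{H^1}^2+\|\pi\|_{L^2}^2 .
\end{equation}
A kick at $x$ translates $z$ by $\zeta_x(\xi)=\sqrt{\hbar/2}\,(n_x^1\operatorname{Re}\xi+n_x^2\operatorname{Im}\xi)/\sigma_g$, where
\begin{equation}
n_x^1=2\sigma_g(\Omega^{1/2}Pf_x,0),\qquad n_x^2=2\sigma_g(0,\Omega^{-1/2}Pf_x).
\end{equation}
Its covariance is $\hbar N_x/2$ with $N_x=\sum_in_x^i(n_x^i)^T$. Because $f\in H^1$, the norms $|n_x^i|_E$ are bounded uniformly in $\Lambda$. Operator, Hilbert--Schmidt, and trace norms are written $\|\cdot\|$, $\|\cdot\|_\HS$, and $\|\cdot\|_\trn$.

\section{Boltzmann equation for the Wigner functional}\label{sec:boltz}

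Up to a constant, the Weyl symbol $H_W$ of Eq.~\eqref{eq:H} is $E(z)$ with $V$ replaced by
\begin{equation}
V_\Lambda=\exp\left(-\tfrac12\hbar c_\Lambda\partial_\phi^2\right)V,\qquad c_\Lambda=\frac1{2L}\sum_{|k|\le\Lambda}\frac1{\omega_k}.
\end{equation}
The classical counterpart of Eq.~\eqref{eq:ME} is the linear Boltzmann equation
\begin{equation}\label{eq:B}
\partial_tF_t=\{H_W,F_t\}+\gamma\int_0^L\frac{\dd x}{L}\int\dd^2\xi\,g(\xi)\left[F_t(z-\zeta_x(\xi))-F_t(z)\right].
\end{equation}
For $V=0$ it is the equation of Ref.~\cite{BSH}, written in the Schr\"odinger picture. Since $V_\Lambda$ is bounded below, the flow of $H_W$ is complete, and Eq.~\eqref{eq:B} generates a contraction semigroup on $L^1$.

Our main result is the following. Let $\rho_0$ be a coherent state $|z_0\rangle$ of the free field with $|z_0|_E\le R_0$, or a mixture of such states, and let $F_0$ be its Wigner functional. \emph{There is a mixture $\rho_t^G$ of pure Gaussian states, with Wigner functional $W_t^G\ge0$, such that for every $\kappa>0$ there exist $a>0$ and $C$ with}
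\begin{equation}\label{eq:main}
\|\rho_t-\rho_t^G\|_\trn+\|F_t-W_t^G\|_{L^1}\le C(1+t)\left(\hbar e^{\kappa t}\right)^a
\end{equation}
\emph{for all $t\ge0$, $\hbar\in(0,1]$, and $\Lambda$. If $f$ satisfies Eq.~\eqref{eq:power}, the bound also holds with $\kappa=0$.}

Here and below, positive constants $c$ and $C$ may depend on $V,L,R_0,f,\sigma_g,\gamma$, and $\kappa$, but never on $t$, $\hbar$, or $\Lambda$. The exponent can be taken as $a=a_0\min(1,\gamma)$, with $a_0$ independent of $\gamma$.

Equation~\eqref{eq:main} bounds the difference between the quantum and classical characteristic functionals. It likewise bounds the $L^1$ distance between the quantum and classical distributions of the whole configuration $\Phi(\cdot)$, or of any commuting set of linear observables. Under Eq.~\eqref{eq:power} these errors are small for $t\ll\hbar^{-a}$. For general $f$ they vanish as $\hbar\to0$ for $t\le T\log(1/\hbar)$ with any fixed $T$, as one sees by taking $\kappa=1/2T$.

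The proof occupies the rest of this section and Secs.~\ref{sec:squeeze} and \ref{sec:energy}. By linearity it suffices to treat one coherent state, and by enlarging $C$ we may assume that $\hbar$ is small. As in Ref.~\cite{HRR}, we propagate Gaussian states in the local harmonic approximation \cite{Hepp,Heller} and use the noise to decompose them into less squeezed ones. The new task is to control the squeezing of infinitely many modes with finitely many kicks per unit time.

A pure Gaussian state $\Gamma_{z,\Sigma}$ has mean $z$ and covariance $\hbar\Sigma/2$, where $\Sigma>0$ and $\Sigma^{-1}=J\Sigma J^T$. We denote its Wigner functional by $W_{z,\Sigma}$. We define a random trajectory $(z_t,\Sigma_t)$ starting from $(z_0,1)$. Between kicks,
\begin{equation}\label{eq:flow}
\dot z=J\nabla E(z),\qquad\dot\Sigma=A\Sigma+\Sigma A^T,\qquad A=\begin{pmatrix}0&\Omega\\-\Omega-B[q]&0\end{pmatrix},
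\end{equation}
where $q=V''(\phi)$ and $B[p]=\Omega^{-1/2}PpP\Omega^{-1/2}$ for a real function $p(x)$.

Kicks occur at rate $\gamma$ at uniformly distributed positions $x$. At each kick we pick $i\in\{1,2\}$ with equal probabilities, put $n=n_x^i$, $\ell=\ell_x^i=Jn_x^i$, and $\nu=\ell\cdot\Sigma\ell$, and replace $\Sigma$ by
\begin{equation}\label{eq:jump}
\Sigma'=\Sigma-\frac{\Sigma\ell\ell^T\Sigma}{1+\nu}+nn^T .
\end{equation}
The mean is displaced by a centered Gaussian vector $\Delta z$ with covariance $\hbar(\Sigma+N_x-\Sigma')/2\ge0$. Averaging over $\Delta z$ gives the Gaussian state with covariance $\hbar(\Sigma+N_x)/2$. It therefore reproduces the $\xi$ average in Eqs.~\eqref{eq:ME} and \eqref{eq:B} exactly.

Equation~\eqref{eq:jump} is the Kalman update for an unsharp measurement of $\ell\cdot z$, followed by its back-action. Random recursions of this type are familiar from finite-dimensional filtering \cite{Kalman}. The new state is again pure. To see this, note that the first two terms equal $(\Sigma^{-1}+\ell\ell^T)^{-1}$. Using $\ell\cdot n=0$ and $\Sigma^{-1}n=-J\Sigma\ell$, the Sherman--Morrison formula then gives
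\begin{equation}
\Sigma'^{-1}=\Sigma^{-1}+\ell\ell^T-\frac{J\Sigma\ell\ell^T\Sigma J^T}{1+\nu}=J\Sigma'J^T .
\end{equation}
We set $\rho_t^G=\EE\,\Gamma_{z_t,\Sigma_t}$, where $\EE$ averages over trajectories.

Fix a cutoff-independent upper bound $E_0$ for $E$ on the ball $|z|_E\le R_0$, and call $z$ \emph{admissible} if $E(z)\le E_0+1$. Since $\|\phi\|_{L^\infty}\le C\|\phi\|_{H^1}$ and $\dot q=V'''(\phi)\pi$, admissible configurations satisfy
\begin{equation}\label{eq:q}
\|\phi\|_{L^\infty}+\|q\|_{H^1}+\|\dot q\|_{L^2}\le C .
\end{equation}

Both classically and quantum mechanically, Eq.~\eqref{eq:flow} is generated by the quadratic Hamiltonian $H_W-R$. The remainder depends only on the deviation $u$ of the field from its mean,
\begin{equation}
R(u)=\int\dd x\left[V_\Lambda(\phi+u)-V'(\phi)u-\tfrac12V''(\phi)u^2\right].
\end{equation}
If $z$ is admissible and $\|\Sigma-1\|_\HS\le M$ with $1\le M\le1/\hbar$, then
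\begin{equation}\label{eq:res}
\hbar^{-1}\big\|[R,\Gamma_{z,\Sigma}]\big\|_\trn+\big\|\{R,W_{z,\Sigma}\}\big\|_{L^1}\le C\hbar^{1/2}M^{3/2}.
\end{equation}

To prove this, write the covariance of $u$ as $\hbar\cK$, with $\cK=\Omega^{-1/2}\Sigma_{11}\Omega^{-1/2}/2$. Define $\varepsilon^2=4\hbar^{-1}\langle\nabla R\cdot\cK\nabla R\rangle$, where the brackets average over $u$. The first term in Eq.~\eqref{eq:res} equals $2\hbar^{-1}(\operatorname{Var}R)^{1/2}$, which is at most $\varepsilon$ by the Gaussian Poincar\'e inequality. The second is the mean of $|\nabla R\cdot\nabla_\pi\log W_{z,\Sigma}|$ under $W_{z,\Sigma}$. At fixed $u$, the vector $\nabla_\pi\log W_{z,\Sigma}$ is a centered Gaussian. Its covariance is the $\pi\pi$ block of the inverse covariance matrix, which equals $4\cK/\hbar$ by purity. Hence the second term is at most $\varepsilon$ as well.

To estimate $\varepsilon$, let $b(x)=\cK(x,x)-c_\Lambda$. For each $2\le m<\infty$ we have
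\begin{equation}\label{eq:Lm}
\|\cK(\cdot,\cdot)\|_{L^m}+\|b\|_{L^m}\le C_mM .
\end{equation}
Indeed, let $m'=m/(m-1)$. The vacuum kernel $\cK_0(x-y)$ has Fourier coefficients proportional to $1/\omega_k$, which are bounded in the sequence space $l^{m'}$. Those of $\cK-\cK_0$ are $(\Sigma_{11}-1)_{kk'}/2\sqrt{\omega_k\omega_{k'}}$, and by H\"older's inequality their $l^{m'}$ norm is at most $C_mM$. The Hausdorff--Young inequality gives the bound on $\cK$. The bound on $b$ follows by duality from $\int bp=\frac12\Tr\{(\Sigma_{11}-1)B[p]\}$ and Young's inequality,
\begin{equation}\label{eq:BHS}
\|B[p]\|_\HS^2=4\iint\dd x\,\dd y\,p(x)p(y)\cK_0(x-y)^2\le4\|\cK_0\|_{L^m}^2\|p\|_{L^{m'}}^2 .
\end{equation}

Now let $[u^l]$ be the Wick powers with respect to the actual covariance, so that $\langle[u^l](x)[u^l](y)\rangle=l!\,\hbar^l\cK(x,y)^l$. Taylor expansion gives the finite sum
\begin{equation}
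\nabla R=P\sum_{2j+l\ge2}\frac{(\hbar b/2)^j}{j!\,l!}V^{(2j+l+1)}(\phi)\,[u^l].
\end{equation}
For the term $(j,l)$ alone, $\varepsilon^2$ is at most
\begin{equation}
C\hbar^{2j+l-1}\iint\dd x\,\dd y\,|b(x)b(y)|^j|\cK(x,y)|^{l+1}\le C\hbar^{-2}(\hbar M)^{2j+l+1}\le C\hbar M^3 ,
\end{equation}
by Eq.~\eqref{eq:Lm} and H\"older's inequality. The triangle inequality completes the proof of Eq.~\eqref{eq:res}.

\section{Squeezing dynamics}\label{sec:squeeze}

During a long pause between kicks the covariance can grow exponentially, so for small $\gamma$ its mean is not a useful quantity. We work instead with a fractional power. For $0<s\le1/2$ let
\begin{equation}
S=\Tr(\Sigma^s-1).
\end{equation}
By purity the eigenvalues of $\Sigma$ come in pairs $e^{\pm\lambda_j}$ with $\lambda_j\geq0$. Hence $S=\sum_j4\sinh^2(s\lambda_j/2)\ge s^2\sum_j\lambda_j^2$. Together with $|e^{\pm\lambda}-1|\le\lambda e^\lambda$, this gives
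\begin{equation}\label{eq:S}
\|\Sigma\|^s\le S+2,\qquad\|\Sigma-1\|_\HS\le\sqrt2\,s^{-1}(S+2)^{2/s}.
\end{equation}
We now bound the growth of squeezing between kicks and its reduction at a kick, and then compare the two. In this section $z$ is admissible, and all constants are independent of $s$ and $\gamma$.

A direct estimate lets mode $k$ be squeezed at a rate of order $1/\omega_k$, which is not summable. Most of this effect is a reversible adiabatic dressing, and we absorb it into a time-dependent metric. Choose a constant $\theta_0\in(0,1]$ such that $\theta_0\|q\|_{L^\infty}\le1/2$ under Eq.~\eqref{eq:q}, and define
\begin{equation}
Y[p]=\int_0^{\theta_0}\dd\theta\,e^{-\theta\Omega}B[p]e^{-\theta\Omega},\qquad\cG=\begin{pmatrix}1+Y[q]&0\\0&1-Y[q]\end{pmatrix}.
\end{equation}
Then $1/2\le\cG\le3/2$. In terms of $\Theta=\Omega^{-5/4}$, whose trace is bounded uniformly in $\Lambda$, we have
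\begin{equation}\label{eq:metric}
\|Y[p]\|_\trn\le C\|p\|_{L^2},\qquad\pm(\dot\cG+\cG A+A^T\cG)\le C_1\Theta .
\end{equation}

To see this, note that the Cauchy--Schwarz inequality in Fourier space gives $\|\Omega^{-1/3}p\,\Omega^{-1/3}\|_\HS^2\le L^{-1}\|p\|_{L^2}^2\sum_k\omega_k^{-4/3}$. Since $\|\Omega^{11/24}e^{-\theta\Omega}\|\le\theta^{-11/24}$ and $\frac58-\frac12+\frac13=\frac{11}{24}$, it follows that
\begin{equation}\label{eq:Y}
\|\Omega^{5/8}Y[p]\Omega^{5/8}\|\le C\|p\|_{L^2}\int_0^1\dd\theta\,\theta^{-11/12}\le C\|p\|_{L^2}.
\end{equation}
This proves the trace-norm bound. With $p=\dot q$ it also gives $\pm\dot\cG\le C\Theta$. The symmetric matrix $\cG A+A^T\cG$ has vanishing diagonal blocks. With $Y=Y[q]$ and $B=B[q]$, its upper right block is
\begin{equation}
Y\Omega+\Omega Y-B+BY=BY-e^{-\theta_0\Omega}Be^{-\theta_0\Omega}.
\end{equation}
Both terms on the right remain bounded when multiplied by $\Omega^{5/8}$ on each side. For the second this is immediate. For the first, use Eq.~\eqref{eq:Y} and $\|\Omega B\|\le\|\Omega^{1/2}q\,\Omega^{-1/2}\|\le C\|q\|_{H^1}$. The last inequality holds by interpolation, since multiplication by $q$ is bounded on both $L^2$ and $H^1$. This establishes Eq.~\eqref{eq:metric}.

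We measure squeezing in the new metric by
\begin{equation}
S_\cG=\Tr(\tilde\Sigma^s-1),\qquad\tilde\Sigma=\cG^{1/2}\Sigma\cG^{1/2}.
\end{equation}
Its derivatives involve the positive matrix $Q=\cG^{-1/2}\tilde\Sigma^s\cG^{-1/2}$. By Jensen's inequality, every vector $v$ satisfies
\begin{equation}\label{eq:Q}
v\cdot Qv\le2|v|^{2-2s}(v\cdot\Sigma v)^s ,
\end{equation}
and in particular $\|Q\|\le2\|\Sigma\|^s$. At fixed $\Sigma$ one has $\dd S_\cG=s\Tr(Q\,\dd\cG)$. Integrating along the segment between two metrics with spectra in $[1/2,3/2]$ yields
\begin{equation}\label{eq:change}
|S_{\cG'}-S_\cG|\le2s\|\Sigma\|^s\|\cG'-\cG\|_\trn .
\end{equation}
By Eq.~\eqref{eq:metric}, $\|\cG-1\|_\trn\le C_2$. Taking $\cG'=1$ and $s\le1/4C_2$, we obtain
\begin{equation}\label{eq:equiv}
|S_\cG-S|\le\tfrac12(S+2).
\end{equation}
Between kicks, Eqs.~\eqref{eq:flow} and \eqref{eq:metric} give
\begin{equation}\label{eq:growth}
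\dot S_\cG=s\Tr\left[Q(\dot\cG+\cG A+A^T\cG)\right]\le sC_1\Tr(\Theta Q).
\end{equation}

At fixed $\cG$, the update \eqref{eq:jump} changes $S_\cG$ by
\begin{equation}\label{eq:drop}
\Delta S_\cG\le C-c_1\nu^s .
\end{equation}
Unlike Eq.~\eqref{eq:growth}, this bound carries no factor $s$. That is why an arbitrarily small kick rate will suffice.

To derive Eq.~\eqref{eq:drop} we use the representation
\begin{equation}\label{eq:mellin}
\Tr\tilde\Sigma^s=\frac{s\sin\pi s}{\pi}\int_0^\infty\dd y\,y^{s-1}\log\det(1+\tilde\Sigma/y).
\end{equation}
Equation~\eqref{eq:jump} keeps its form, with the same $\nu$, in terms of $\tilde\Sigma$, $\tilde\ell=\cG^{-1/2}\ell$, and $\tilde n=\cG^{1/2}n$. Let $\beta\ge1$ be a constant bounding $|\tilde\ell|^2$ and $|\tilde n|^2$. The subtraction in Eq.~\eqref{eq:jump} multiplies the determinant by
\begin{equation}
\frac{1+y\,\tilde\ell\cdot\tilde\Sigma(y+\tilde\Sigma)^{-1}\tilde\ell}{1+\nu}\le\min\left(1,\frac{1+\beta y}{1+\nu}\right).
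\end{equation}
Rescaling $y$ and integrating by parts, we find that it lowers the trace by at least
\begin{equation}
\frac{s\sin\pi s}{\pi\beta^s}\int_0^\nu\dd y\,y^{s-1}\log\frac{1+\nu}{1+y}=\frac{\sin\pi s}{\pi\beta^s}\int_0^\nu\frac{y^s\,\dd y}{1+y}\ge\frac{\nu^s-1}{\pi\beta}.
\end{equation}
The last step uses $\sin\pi s\ge2s$, and $y/(1+y)\ge1/2$ for $y\ge1$. Adding $\tilde n\tilde n^T$ then multiplies the determinant by at most $1+\beta/y$. By Eq.~\eqref{eq:mellin} this raises the trace by at most $\beta^s\le\beta$, which proves Eq.~\eqref{eq:drop}.

It remains to compare $\Tr(\Theta Q)$ with the average $\overline{\nu^s}$ of $\nu^s$ over $x$ and $i$. For every $\eta>0$ there is a constant $C_\eta$ such that
\begin{equation}\label{eq:sample}
\Tr(\Theta Q)\le\eta\|\Sigma\|^s+C_\eta\overline{\nu^s}.
\end{equation}
Under Eq.~\eqref{eq:power} this holds with $\eta=0$, provided $s\le1/16r$. The proof applies to any matrices $Q,\Sigma\ge0$ related by Eq.~\eqref{eq:Q}.

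We treat the two diagonal blocks of $Q$ separately. In each, the relevant vector $\ell_x^i$ is $\pm Ph_x$, where $h$ is one of the functions $2\sigma_g\Omega^{\pm1/2}f$. Let $Q_{kk}=Q_{-k,-k}\ge0$ be the diagonal Fourier elements of the block, set to zero for $|k|>\Lambda$. Take a finite real combination of translates $v=\sum_jc_jh_{y_j}$. We apply Eq.~\eqref{eq:Q} to $Pv_x$ and average over $x$. The triangle inequality for $(v\cdot\Sigma v)^{1/2}$ and the subadditivity of the power $2s\le1$ give
\begin{equation}\label{eq:comb}
\sum_k|\hat v_k|^2Q_{kk}\le4|v|^{2-2s}\sum_j|c_j|^{2s}\;\overline{\nu^s}.
\end{equation}

Since no $\hat h_k$ vanishes, the translates of $h$ span a dense subspace of $L^2$. Choose $v$ within distance $\epsilon$ of the normalized function $\cos kx$. Then Eq.~\eqref{eq:comb} gives $Q_{kk}\le2\epsilon^2\|Q\|+C_{k,\epsilon}\overline{\nu^s}$. We use this for $|k|\le k_0$ and use $Q_{kk}\le\|Q\|$ for the remaining modes. As $\sum_k\omega_k^{-5/4}$ converges, taking $k_0$ large and $\epsilon$ small proves Eq.~\eqref{eq:sample} for $\eta>0$.

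Under Eq.~\eqref{eq:power}, $|\hat h_k|$ is comparable to $\omega_k^{-\alpha}$ with $\alpha=r\mp1/2>1$. Fix an integer $m>\alpha$, and for $0<y\le1$ take the finite difference $v=\sum_{j=0}^m(-1)^j\binom mjh_{jy}$. Then $|\hat v_k|=|\hat h_k|\,|2\sin(ky/2)|^m$, so that
\begin{equation}
|v|^2\le C\sum_k\omega_k^{-2\alpha}\min(1,|k|y)^{2m}\le Cy^{2\alpha-1}.
\end{equation}
On the shell $1\le|k|y<2$ we have $|\hat v_k|^2\ge cy^{2\alpha}$. Setting $y=2^{-l}$ in Eq.~\eqref{eq:comb}, with $l=0,1,\dots$, we obtain
\begin{equation}
\sum_{2^l\le|k|<2^{l+1}}Q_{kk}\le C\,2^{l[1+s(2\alpha-1)]}\,\overline{\nu^s}\le C\,2^{9l/8}\,\overline{\nu^s}.
\end{equation}
This is summable against the weight $2^{-5l/4}$. The modes $|k|<1$ are covered by Eq.~\eqref{eq:comb} with $v=h$. Hence Eq.~\eqref{eq:sample} holds with $\eta=0$.

Given $\kappa$, we now set $\eta=\kappa/16C_1$ and $s=8a=8a_0\min(1,\gamma)$. We choose $a_0$ so small that the above restrictions on $s$ hold and $sC_1C_\eta\le\gamma c_1$. The terms in $\overline{\nu^s}$ from Eqs.~\eqref{eq:growth}, \eqref{eq:drop}, and \eqref{eq:sample} then have a nonpositive sum. Equations~\eqref{eq:S} and \eqref{eq:equiv} give $\|\Sigma\|^s\le2(S_\cG+2)$, so that
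\begin{equation}\label{eq:drift}
\dot S_\cG+\gamma\,\overline{\Delta S_\cG}\le a\kappa(S_\cG+2)+C\gamma .
\end{equation}

\section{Energy increase and accumulated error}\label{sec:energy}

The preceding estimates require an admissible mean. Its energy is conserved between kicks, so we only have to control the total jump length
\begin{equation}
D_t=\sum_{t_j\le t}|\Delta z_j|_E ,
\end{equation}
where $t_j$ are the kick times. On bounded sets $E$ is Lipschitz in the energy norm, uniformly in $\Lambda$. By induction over the kicks there is thus a constant $D_*>0$ such that $z_t$ is admissible as long as $D_t\le D_*$.

Let $\tau$ be the first time at which $D_t>D_*$ or $S\ge\hbar^{-a}$. Before $\tau$, Eq.~\eqref{eq:S} and $s=8a$ give $\|\Sigma-1\|_\HS\le M$ with $M=C\hbar^{-1/4}$. Writing $t\wedge\tau=\min(t,\tau)$, we claim that
\begin{equation}\label{eq:D}
\EE D_{t\wedge\tau}\le Ct\sqrt{\hbar M}\le Ct\,\hbar^{3/8}.
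\end{equation}

To see this, consider $\mathcal E=\Tr[\Omega(\Sigma-1)]$. It is nonnegative, because $\hbar\mathcal E/4$ is the expectation of the normally ordered free Hamiltonian in the state $\Gamma_{0,\Sigma}$. Equation~\eqref{eq:flow} implies
\begin{equation}
\frac{\dd}{\dd t}\Big(\mathcal E+\Tr\{B[q](\Sigma_{11}-1)\}\Big)=\Tr\{B[\dot q](\Sigma_{11}-1)\}.
\end{equation}
Before $\tau$ both traces are at most $CM$ in modulus, by Eq.~\eqref{eq:q} and Eq.~\eqref{eq:BHS} with $m=2$. Hence, for $t_j\le\tau$, the quantity $\mathcal E$ grows by at most $CM(1+t_j-t_{j-1})$ in the interval preceding the $j$th kick, where $t_0=0$. Conditioned on the past and on $x$ and $i$, the mean of $|\Delta z_j|_E^2$ is
\begin{equation}
\frac\hbar2\Tr[\Omega(\Sigma+N_x-\Sigma')]\le\frac\hbar2\left[C+\mathcal E(t_j^-)-\mathcal E(t_j)\right].
\end{equation}
We sum this over $t_j\le t\wedge\tau$, a condition that is decided before the $j$th jump is drawn. The sum telescopes. Since $\mathcal E(0)=0$, $\mathcal E\ge0$, and the mean number of kicks is at most $\gamma t$, we get $\EE\sum_j|\Delta z_j|_E^2\le C\hbar Mt$. The Cauchy--Schwarz inequality then gives Eq.~\eqref{eq:D}.

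Next let $X_t$ be the value of $S_\cG+2$ at time $t\wedge\tau$, with the convention that $\cG$ is not updated at a kick occurring at $\tau$. By Eq.~\eqref{eq:equiv}, $X_0\le3$ and $X_t\ge(S+2)/2$ at the stopped time. The only contribution to $X_t$ not included in Eq.~\eqref{eq:drift} comes from the jumps of $\cG$. By Eqs.~\eqref{eq:metric} and \eqref{eq:change}, each of them adds at most $C\hbar^{-a}|\Delta z_j|_E$. By Eq.~\eqref{eq:D}, their total mean is at most $Ct$. Dynkin's formula and Gr\"onwall's inequality now give
\begin{equation}
\EE X_t\le3+Ct+a\kappa\int_0^t\dd t'\,\EE X_{t'},\qquad\text{hence}\qquad\EE X_t\le C(1+t)e^{a\kappa t}.
\end{equation}
Applying Markov's inequality to $X_t$ and to $D_{t\wedge\tau}$, we find
\begin{equation}\label{eq:tau}
\PP(\tau\le t)\le2\hbar^a\,\EE X_t+\EE D_{t\wedge\tau}/D_*\le C(1+t)(\hbar e^{\kappa t})^a .
\end{equation}

Finally we apply Dynkin's formula to $t'\mapsto\cT_{t-t'}\Gamma_{t'}$, where $\Gamma_{t'}=\Gamma_{z_{t'},\Sigma_{t'}}$. At finite cutoff, Gaussians lie in the domains of the quantum and classical generators. The kick terms cancel by construction, leaving
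\begin{equation}
\EE\left[\cT_{t-t\wedge\tau}\Gamma_{t\wedge\tau}\right]-\rho_t=\frac\ii\hbar\,\EE\int_0^{t\wedge\tau}\dd t'\,\cT_{t-t'}[R_{t'},\Gamma_{t'}].
\end{equation}
The first term differs from $\rho_t^G$ by at most $2\PP(\tau\le t)$ in trace norm. By Eq.~\eqref{eq:res}, the right side has norm at most $Ct\hbar^{1/2}M^{3/2}\le Ct\hbar^{1/8}$. The same identity and bounds hold in $L^1$, with the Boltzmann semigroup, $W_{z,\Sigma}$, and the Poisson bracket. Since $a\le1/16$, Eq.~\eqref{eq:tau} completes the proof of Eq.~\eqref{eq:main}.

The cutoff can now be removed. Complete Eq.~\eqref{eq:H} by the free Hamiltonian of the modes $|k|>\Lambda$, and start from $|Pz_0\rangle$. It is a standard result that these Hamiltonians converge in the strong resolvent sense to the self-adjoint Hamiltonian of the continuum field \cite{Nelson}. The kick operators converge strongly, and the initial vectors converge in norm. Expanding in the number of kicks and using dominated convergence, we see that $\rho_t$ converges in trace norm. The right side of Eq.~\eqref{eq:main} therefore bounds the distance of the continuum state from the set of Gaussian mixtures. For each test function with finitely many modes, it also bounds the upper limit, as $\Lambda\to\infty$, of the difference between the continuum and classical characteristic functionals.

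\section{Decay of superpositions}

A finite superposition of coherent states with distinct centers differs from the corresponding mixture by cross terms, and by a normalization correction that is exponentially small in $1/\hbar$. Equation~\eqref{eq:main}, applied to the mixture, therefore describes the superposition once the coherences
\begin{equation}
\cC_t=\big\|\cT_t(|z_1\rangle\langle z_2|)\big\|_\trn
\end{equation}
have decayed. Let $|z_1|_E,|z_2|_E\le R_0$ and $|z_1-z_2|\ge d_0>0$, and allow constants to depend on $d_0$. For some $a'>0$, and uniformly in $t$ and $\Lambda$,
\begin{subequations}
\begin{align}
\cC_t&\le e^{-\gamma t}+C\hbar^{a'}&&\text{if $z_1$ and $z_2$ are spatially uniform,}\label{eq:ca}\\
\cC_t&\le e^{-\gamma t}+o(1)\ \text{ as }\hbar\to0&&\text{if $f$ is real analytic,}\label{eq:cb}\\
\cC_t&\le C\left[1+\min(t,|\log\hbar|)\right]^{-a'}&&\text{if $f$ satisfies Eq.~\eqref{eq:power}.}\label{eq:cc}
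\end{align}
\end{subequations}
The first case contains the ground-mode superpositions studied for the free field in Ref.~\cite{BSH}, taken at macroscopic separation. The other two hold for arbitrary configurations.

Since $\cC_t$ never increases, it suffices to consider small $\hbar$ and $t\le t_*=c_*|\log\hbar|$, with $c_*$ a small constant. Let $\delta(t)$ be the difference of the two classical solutions of Eq.~\eqref{eq:flow} without kicks. It obeys $\dot\delta=A\delta$, with $q$ replaced by $\int_0^1\dd\theta\,V''(\theta\phi_1+(1-\theta)\phi_2)$. This function again satisfies Eq.~\eqref{eq:q}. As $\|A+A^T\|\le C$, we have $|\delta(t)|\ge d_0e^{-Ct}\ge d_0\hbar^{1/16}$.

Call a kick at $(t,x)$ \emph{resolving} if $\max_i|\ell_x^i\cdot\delta(t)|>\hbar^{1/8}$, and let $\mu(t)$ be the fraction of positions for which this holds. We first show that
\begin{equation}\label{eq:coh}
\cC_t\le\exp\left(-\gamma\int_0^t\dd t'\,\mu(t')\right)+C\hbar^{1/16}.
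\end{equation}
The first term is the probability that no resolving kick occurs. If one does occur, we condition on all kick times and positions, and on the amplitudes $\xi_j$ that precede the first resolving kick. By Markov's inequality these satisfy $\sum_j|\xi_j|\le\hbar^{-1/8}$, except with total probability at most $Ct_*\hbar^{1/8}$.

Up to the resolving kick we propagate both states by Eq.~\eqref{eq:flow}, letting the earlier kicks merely translate the means. The total translation is at most $C\hbar^{3/8}$ in the energy norm, so the means stay admissible. By Eq.~\eqref{eq:BHS}, $\|A+A^T\|_\HS\le C$. For small $c_*$, Gr\"onwall's inequality then shows that $\|\Sigma-1\|_\HS\le\hbar^{-1/8}$, and that the means stay within $C\hbar^{1/4}$ of the unkicked solutions. By Eq.~\eqref{eq:res} and Duhamel's formula, the exact vectors agree with the resulting Gaussians $\psi_1$ and $\psi_2$ up to phases and an error $Ct_*\hbar^{5/16}$.

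Let $\mathrm O$ be the quantized quadrature $\ell_x^i\cdot z$ that resolves the two branches. Averaging over the corresponding component of $\xi$ acts as
\begin{equation}
\rho\mapsto\int\dd y\,\mathrm K_y\rho\mathrm K_y,\qquad\mathrm K_y=(\pi\hbar)^{-1/4}e^{-(\mathrm O-y)^2/2\hbar}.
\end{equation}
This reduces the trace norm of $|\psi_1\rangle\langle\psi_2|$ to at most $\int\dd y\,\|\mathrm K_y\psi_1\|\,\|\mathrm K_y\psi_2\|$. The functions $\|\mathrm K_y\psi_{1,2}\|^2$ are normal densities with variances at most $C\hbar^{7/8}$ and means at least $\hbar^{1/8}/2$ apart. The integral is therefore at most $\exp(-c\hbar^{-5/8})$. The remaining evolution is a contraction, and Eq.~\eqref{eq:coh} follows.

For uniform configurations $\delta$ stays uniform, so $\max_i|\ell_x^i\cdot\delta|\ge c|\delta|>\hbar^{1/8}$. Thus $\mu=1$ up to $t_*$, which gives Eq.~\eqref{eq:ca}.

For analytic $f$ and $\delta\ne0$, at least one of the functions $x\mapsto\ell_x^i\cdot\delta$ has only finitely many zeros. Hence $\mu$ increases to one as $\hbar\to0$. As a function of $\delta$ it is lower semicontinuous and does not depend on $\Lambda$. By Dini's theorem the convergence is uniform on the compact sets $\{|\delta|_E\le C,\ |\delta|\ge c\}$. This proves Eq.~\eqref{eq:cb} on bounded time intervals, and monotonicity of $\cC_t$ extends it to all times.

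Under Eq.~\eqref{eq:power}, put $v=\delta/|\delta|$, $w=v\cdot\Theta v$, and $I(t)=\int_0^t\dd t'\,w$. Equation~\eqref{eq:sample} with $Q=\Sigma=vv^T$ and $\eta=0$ gives $w\le C(\mu+\hbar^{s/8})$. Equation~\eqref{eq:metric}, applied to the derivative of $\delta\cdot\cG\delta$, gives $|\delta|^2\ge ce^{-CI}$. H\"older's inequality gives $1\le w^{4/9}|v|_E^{10/9}$, and $|v|_E\le C/|\delta|$. Therefore
\begin{equation}
\dot I=w\ge c|\delta|^{5/2}\ge ce^{-CI},
\end{equation}
so that $I(t)\ge c\log(1+ct)$. It follows that $\int_0^t\dd t'\,\mu\ge c\log(1+ct)-Ct_*\hbar^{s/8}$. Inserting this in Eq.~\eqref{eq:coh} proves Eq.~\eqref{eq:cc}.

\section{Conclusions}

We have extended the Boltzmann description of Ref.~\cite{BSH} from free fields to every stable polynomial interaction, with errors that are uniform in the ultraviolet cutoff. For an exponential spread function, kicks of a few quanta at any fixed rate sustain this description for a time that is a power of $1/\hbar$. Superpositions of distinct configurations decay well within that time.

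The mechanism is a balance between two rates. Once the adiabatic dressing is removed, the squeezing rates of all modes have a finite sum. A single unsharp measurement, on the other hand, removes an arbitrarily large variance in the direction it probes. A small fractional power of the covariance makes the second effect dominate.

Several questions remain open. The exponent $a$ is small and has not been optimized, whereas in fixed finite dimension diffusive noise gives the exponent $1/2$ \cite{HRR,Li,Smith}. For a Gaussian spread function we reach every multiple of the Ehrenfest time, but not a power of $1/\hbar$. Our constants depend on the length of the ring, and the argument uses one spatial dimension. Finally, Eq.~\eqref{eq:main} compares the quantum state with a Wigner-positive one in trace norm, which controls all measurement statistics. It does not assert that the exact Wigner functional becomes positive.

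\end{document}
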